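\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Ordinal Decidability Ends at \texorpdfstring{$\omega^3+1$}{omega\^{}3+1} under Church's Thesis}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Constructive mathematics}
\ccsdesc[500]{Theory of computation~Type theory}
\keywords{Ordinal decidability, Brouwer trees, Church's thesis, effective topos, Lifschitz realizability, LLPO}
\nolinenumbers

\usepackage{mathtools}
\newcommand{\N}{\mathbb N}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\Brw}{\mathsf{Brw}}
\DeclareMathOperator{\blim}{\mathsf{limit}}
\newcommand{\upa}{{\Uparrow}}
\newcommand{\dwa}{{\Downarrow}}
\newcommand{\AC}{\mathsf{AC}_{01}}
\newcommand{\CT}{\mathsf{CT}_0}
\newcommand{\ECT}{\mathsf{ECT}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\LLPO}{\mathsf{LLPO}}
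\newcommand{\Race}{\mathsf{Race}}
\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg call a proposition $\alpha$-decidable, for a Brouwer tree ordinal $\alpha$, if it is equivalent to an inequality $\alpha\le x$. We determine how far this notion reaches. Church's thesis implies that the hierarchy has a top level: a proposition that is $\alpha$-decidable for any $\alpha$ at all is $(\omega^3+1)$-decidable. Under extended Church's thesis and Markov's principle, and hence in the effective topos, no smaller Cantor normal form has this property, and the levels $\omega^2,\omega^2+1,\omega^2\cdot2,\dots,\omega^3,\omega^3+1$ are pairwise distinct. Under the same axioms, the propositions in the hierarchy are exactly the $\Sigma^0_3$ propositions that are stable for the Lifschitz topology. Consequently, no ordinal suffices for disjunctions of two $\Pi^0_1$ propositions, or for negations of $\Pi^0_2$ propositions. In contrast, the lesser limited principle of omniscience and countable choice imply that the hierarchy consists of all positive Borel propositions, and that $\omega^\omega$ suffices for every prenex arithmetical proposition.
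\end{abstract}

\section{Introduction}

Whether a program halts within a given number of steps is decidable, and whether it halts at all is semidecidable. Whether it halts on every input is in general neither, since a positive answer requires infinitely many searches to succeed. One would like to measure such a problem by the transfinite amount of searching that it needs.

De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{dJKMNF} propose a measure of this kind for constructive mathematics. Given an element $\alpha$ of the type $\Brw$ of Brouwer tree ordinals, they call a proposition $P$ \emph{$\alpha$-decidable} if
\[ \exists x:\Brw.\ (P\leftrightarrow \alpha\le x). \]
They show that the levels $1$ and $\omega+1$ are decidability and semidecidability, that $\Pi^0_2$ propositions such as the totality of a program are $\omega^2$-decidable, and that certain increasing joins of $\Pi^0_2$ propositions are $(\omega^2+\omega)$-decidable. The general picture is left open. They ask how the levels are related, whether arbitrary quantifier alternations and implications can be accommodated, and how the notion compares with infinite time Turing machines, which requires an interpretation in an effective model.

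Let us call a proposition \emph{ordinal decidable} if it is $\alpha$-decidable for some $\alpha$. The questions above come down to two: which propositions are ordinal decidable, and which ordinals are needed? Classical recursion theory suggests that ever larger ordinals are needed, because comparisons with fixed recursive ordinals are cofinal in the hyperarithmetical hierarchy~\cite{Sacks}.

We answer both questions in the standard setting of synthetic computability, and the classical expectation turns out to be wrong. The hierarchy has infinitely many levels below $\omega^3$, and it ends at $\omega^3+1$. For example, every inequality $\epsilon_0\le x$ is equivalent to an inequality $\omega^3+1\le y$.

The reason is as follows. By Church's thesis, an inequality between ordinals is witnessed by a program, and correctness of that program is a $\Pi^0_2$ property. We do not need to know which program is correct. It is enough to have a finite list of programs from which we may delete entries, but never the last one, such that those that remain pass more and more tests. A list of $k$ programs costs $\omega^2\cdot k$, so $\omega^3$ accommodates lists of every length, and one further step chooses the list. The lower bounds come from the observation that an inequality $\omega^2\cdot k\le x$ can be verified by consulting $k+1$ programs of which one may be faulty.

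\subsubsection*{Setting}

We use the type theory and notation of~\cite{dJKMNF}. In particular, $\exists$ and $\lor$ are truncated. Our arguments concern only sets and propositions, and use only the properties of $\Brw$ in \cref{lem:basic}, so that they can also be read in the internal logic of a topos. They have not been formalized.

A proposition is $\Sigma^0_n$ or $\Pi^0_n$ if it is equivalent to a prenex formula of that shape with a decidable matrix. It is \emph{$\neg\neg$-stable} if it follows from its double negation. We write $\varphi_e$ for the $e$-th partial recursive function. None of the following principles is assumed without saying so.
\begin{description}
\item[$\AC$] Countable choice for sequences of numbers: if $\forall n.\,\exists f:\N\to\N.\,R(n,f)$, then there exists a sequence $(f_n)$ with $\forall n.\,R(n,f_n)$.
\item[$\CT$] Church's thesis: if $\forall n.\,\exists m.\,R(n,m)$, then there exists $e$ such that $\varphi_e$ is total and $\forall n.\,R(n,\varphi_e(n))$.
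\item[$\ECT$] Extended Church's thesis: if each $A(n)$ is $\neg\neg$-stable and $\forall n.\,A(n)\to\exists m.\,R(n,m)$, then there exists $e$ such that, whenever $A(n)$ holds, $\varphi_e(n)$ halts and $R(n,\varphi_e(n))$.
\item[$\MP$] Markov's principle: semidecidable propositions are $\neg\neg$-stable.
\item[$\LLPO$] The lesser limited principle of omniscience: a binary sequence with at most one $1$ vanishes at all even positions or at all odd positions.
\end{description}
Clearly $\ECT$ implies $\CT$. In turn, $\CT$ implies that all functions $\N\to\N$ are recursive, and it implies $\AC$ because one can choose indices. The effective topos satisfies $\ECT$, $\MP$ and countable choice~\cite{Hyland}.

\subsubsection*{Summary of main results}

Assuming $\CT$, we show that every ordinal decidable proposition is $\beta$-decidable for every $\beta>\omega^3$ (\cref{thm:collapse}). Thus all levels above $\omega^3$ coincide and contain all other levels.

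Assuming $\ECT$ and $\MP$, we show that $\omega^3+1$ is the least Cantor normal form with this property, and we separate the levels $\omega^2\cdot k$, $\omega^2\cdot k+1$, $\omega^3$ and $\omega^3+1$ from each other (\cref{thm:separation}). We also characterize ordinal decidability without mentioning ordinals: a proposition is ordinal decidable if and only if it is $\Sigma^0_3$ and Lifschitz-stable (\cref{thm:characterization}). It follows that disjunctions, implications and general quantifier alternations all lead outside the entire hierarchy (\cref{cor:nonclosure}).

Finally, we show that $\LLPO$ is what is missing for disjunctions and quantifier alternations. Assuming $\LLPO$ and $\AC$, the ordinal decidable propositions are exactly the positive Borel propositions, and $\Sigma^0_{2k+1}$ propositions are $(\omega^{k+2}+1)$-decidable for $k\ge1$ (\cref{thm:borel}).

\subsubsection*{Related work}

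The closest work is~\cite{dJKMNF}, which builds on the Brouwer trees of Kraus, Nordvall Forsberg and Xu~\cite{KNFX}. It proves closure under disjunction for the levels $\omega\cdot k+n$, and shows that a proof for all levels by means of binary maxima is not constructive. That leaves open whether a disjunction might be found at some higher level. It also separates the level $\omega^2$ from semidecidability. Church's thesis and Markov's principle are the usual axioms of recursive constructive mathematics~\cite{BR}, and the effective topos is the standard model of synthetic computability~\cite{Bauer}.

It is known that Church's thesis reduces prenex arithmetical formulas to $\Sigma^0_3$ form; see Moschovakis~\cite{Moschovakis}. Under Brouwer's continuity principle, on the other hand, the positive Borel hierarchy is proper, by a theorem of Veldman~\cite{Veldman08}. Our collapse starts from the same observation as the former result, namely that a choice function has an index. It does not follow from that result, since not all $\Sigma^0_3$ propositions are ordinal decidable. The difference between increasing and arbitrary unions, and the complexity of finite unions of closed sets, have been studied by Veldman~\cite{Veldman09} and, for low arithmetical levels under realizability, by Kihara~\cite{Kihara1,Kihara2}.

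Running all programs below a bound while discarding bad ones is a technique from inductive inference~\cite{FW}. Hoyrup and Rojas~\cite{HR} use such bounds to describe the information that a program carries. Shrinking finite sets of candidates are the realizers of Lifschitz~\cite{Lifschitz}. The associated topology and its connection with $\LLPO$ are due to van Oosten~\cite{vanOosten}, and Rathjen and Swan~\cite{RS} construct it from an independence of premise principle similar to the one in \cref{sec:characterization}. Our families with at most one fault are modelled on the premises of Richman's principles $\LLPO_n$, for which we also refer to~\cite{RS}.

\subsubsection*{Contents}

\Cref{sec:brw} collects what we need about Brouwer trees. \Cref{sec:survival} gives a general way to construct witnesses of ordinal decidability, and \cref{sec:races} applies it to lists of candidates. We prove the collapse in \cref{sec:collapse}, its optimality in \cref{sec:separation}, and the characterization in \cref{sec:characterization}. \Cref{sec:llpo} treats $\LLPO$, and \cref{sec:conclusions} concludes.

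\section{Brouwer Tree Ordinals}\label{sec:brw}

\subsection{Basic Properties}

The type $\Brw$ is generated by zero, successor, and limits $\blim f$ of strictly increasing sequences. It carries a relation $\le$, and $\alpha<\beta$ means $\alpha+1\le\beta$. A \emph{non-successor} is an ordinal that is zero or a limit. \emph{Throughout, the letters $\kappa,\lambda,\mu,\nu$ range over non-successors, also under quantifiers.}

The following facts are from~\cite{KNFX} and~\cite[Lemmas~1--4 and Theorem~17]{dJKMNF}.

\begin{lemma}\label{lem:basic}\
\begin{romanenumerate}
\item Every ordinal is zero, a successor or a limit, and it is decidable which.
\item The relation $\le$ is a partial order with least element $0$, and $\blim f$ is the least upper bound of $f$. We have $\alpha\le\alpha+1$, and $\alpha+1\le\beta+1$ if and only if $\alpha\le\beta$. The relation $<$ is wellfounded. If $\alpha<\blim f$, then $\alpha<f_n$ for some $n$.
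\item Addition, multiplication and exponentiation satisfy the usual recursion equations. Addition is associative, has unit $0$, and is weakly monotone in both arguments. The interpretation of Cantor normal forms in $\Brw$ preserves $<$.
\item Every $\alpha$ has the form $\dwa\alpha+n$ for a unique non-successor $\dwa\alpha$ and some $n:\N$. The function $\dwa$ is monotone, and $\lambda\le\alpha$ if and only if $\lambda\le\dwa\alpha$.
\item Put $\upa\lambda\defeq\lambda$ and $\upa(\lambda+n+1)\defeq\lambda+\omega$. A proposition $P$ is $\alpha$-decidable if and only if there exists a non-successor $\mu$ with $P\leftrightarrow\upa\alpha\le\mu$. \qed
\end{romanenumerate}
\end{lemma}

By (v), the ordinal decidable propositions are those of the form $\lambda\le\mu$. Inductions on ordinals will always be wellfounded inductions on $<$.

\begin{remark}
In a topos with natural numbers and countable choice, such as the effective topos, $\Brw$ has the following familiar construction. On the W-type with constructors $0$, $\mathsf s$ and an $\N$-ary $\mathsf l$, define $\le$ and $<$ recursively: $0\le b$ is true, $a<0$ is false, and
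\begin{align*}
\mathsf s\,a\le b&\leftrightarrow a<b, & \mathsf l\,f\le b&\leftrightarrow\forall n.\,f_n\le b,\\
a<\mathsf s\,b&\leftrightarrow a\le b, & a<\mathsf l\,f&\leftrightarrow\exists n.\,a<f_n.
\end{align*}
Restrict to the trees all of whose sequences are strictly increasing, and identify $a$ and $b$ if $a\le b\le a$. Countable choice lifts sequences from the quotient and so provides the limit operation. This is how we interpret our results in the effective topos. Swan~\cite{Swan} gives a univalent model for versions of $\ECT$ and $\MP$, but we make no claim about $\Brw$ in that model.
\end{remark}

\subsection{Cofinal Sequences}

A weakly increasing sequence $(\mu_n)$ of non-successors is \emph{cofinal} in $\mu$ if, for all $\kappa$,
\[ \kappa<\mu\ \longleftrightarrow\ \exists n.\,\kappa\le\mu_n. \]
In particular, $\mu_n<\mu$ for all $n$.

\begin{lemma}\label{lem:cofinal}\
\begin{romanenumerate}
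\item Every weakly increasing sequence $(\mu_n)$ is cofinal in $\blim(n\mapsto\mu_n+n)$.
\item The sequence $(\dwa f_n)$ is cofinal in $\blim f$. Hence, finitely many non-successors below a limit $\mu$ have a non-successor upper bound below $\mu$.
\item We have $\lambda\le\mu$ if and only if $\kappa<\mu$ for all $\kappa<\lambda$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
For a strictly increasing $f$, we have $\kappa<\blim f$ if and only if $\kappa\le f_n$ for some $n$, that is, if and only if $\kappa\le\dwa f_n$ for some $n$. This proves (ii), and (i) is a special case.

For the non-trivial direction of (iii), we may assume $\lambda=\blim f$. Given $n$, write $f_n=\dwa f_n+j$. By assumption $\dwa f_n<\mu$, so $\mu$ is of the form $\blim g$, and $\dwa f_n\le g_m$ for some $m$. Then $f_n\le g_m+j\le g_{m+j}\le\mu$.
\end{proof}

For example, the constant sequence $\lambda$ is cofinal in $\lambda+\omega$, so that $\lambda<\mu$ if and only if $\lambda+\omega\le\mu$. For $k\ge1$, the sequence $n\mapsto\lambda+\omega^k\cdot n$ is cofinal in $\lambda+\omega^{k+1}$. Applying (i) to partial sums shows that every sequence of non-successors has a strict upper bound.

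\subsection{Presentations}

We write $\N^*$ for the set of finite sequences of numbers, $\eps$ for the empty sequence, and juxtaposition for concatenation. We fix a recursive bijection $\#:\N^*\to\N$ with $\#\sigma<\#(\sigma n)$.

\begin{definition}[Presentation]
A \emph{presentation} of $\mu$ is a family $(\mu_\sigma)_{\sigma:\N^*}$ of non-successors with $\mu_\eps=\mu$ such that, for each $\sigma$, the sequence $n\mapsto\mu_{\sigma n}$ is constantly $0$ if $\mu_\sigma=0$, and is cofinal in $\mu_\sigma$ otherwise. Its \emph{support} is the decidable set $\{\sigma\mid\mu_\sigma\ne0\}$.
\end{definition}

\begin{lemma}\label{lem:presentation}
Assume $\AC$. Every non-successor has a presentation. Moreover, if $\forall n.\,\exists\mu.\,R(n,\mu)$, then there exists a sequence $(\mu_n)$ with $\forall n.\,R(n,\mu_n)$.
\end{lemma}
\begin{proof}
Suppose that presentations $(\mu_\sigma)$ and $(\nu_\sigma)$ have the same support. Then $\mu_\sigma\le\nu_\sigma$ by induction on $\mu_\sigma$: if $\kappa<\mu_\sigma$, then $\sigma$ is in the support, and $\kappa\le\mu_{\sigma n}\le\nu_{\sigma n}<\nu_\sigma$ for some $n$. By symmetry, a presentation, and with it the ordinal presented, is determined by its support. Supports are binary sequences, so $\AC$ and unique choice let us choose countably many presentations.

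Existence now follows by induction on $\mu$. The case $\mu=0$ is trivial. For a limit, take a cofinal sequence, choose presentations of its terms, and put them together. For the last claim, choose a presentation of a suitable $\mu$ for each $n$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $(\mu_\sigma)$ be a presentation of $\mu$, and let $n:\N$.
\begin{romanenumerate}
\item If $\kappa\ne0$, then $\kappa+\omega\cdot n\le\mu$ if and only if $\kappa\le\mu_\tau$ for some $\tau:\N^n$.
\item For $\tau_1,\dots,\tau_r:\N^n$, there is $\tau:\N^n$ with $\mu_{\tau_i}\le\mu_\tau$ for all $i$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
Both are shown by induction on $n$. For (i), the inequality $\kappa+\omega\cdot n+\omega\le\mu$ is equivalent to $\kappa+\omega\cdot n<\mu$, and hence to $\exists m.\,\kappa+\omega\cdot n\le\mu_m$. (If $\mu=0$, all three are false.)

For (ii), consider sequences $\tau_im_i$ of length $n+1$, and take $\tau$ with $\mu_{\tau_i}\le\mu_\tau$ for all $i$. If $\mu_\tau=0$, then all $\mu_{\tau_im_i}$ are $0$. Otherwise they are all strictly below $\mu_\tau$, and hence bounded by some $\mu_{\tau m}$.
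\end{proof}

Taking $\kappa=\omega$ in (i), we get
\begin{equation}\label{eq:finite}
\omega\cdot(n+1)\le\mu\ \longleftrightarrow\ \exists\tau:\N^n.\ \mu_\tau\ne0 .
\end{equation}
Thus, under $\AC$, the proposition $\omega\cdot n\le\mu$ is semidecidable and $\omega^2\le\mu$ is $\Pi^0_2$, as in~\cite[Theorems~43 and~45]{dJKMNF}.

\section{Survival in Trees}\label{sec:survival}

To show that a proposition is $\alpha$-decidable, one has to produce an ordinal. In this section, we show that a tree will do instead, even one that is not wellfounded. No choice is used.

A \emph{tree} is a decidable subset $T\subseteq\N^*$ that contains $\eps$ and is closed under prefixes. For a finite set $F\subseteq T$ and $t:\N$, we put
\[ F[t]\defeq\{\sigma m\in T\mid\sigma\in F,\ m\le t\}. \]
This is again a finite set, and it grows with $F$ and with $t$.

\begin{definition}[Survival]
We define the proposition that $F$ \emph{survives} $\lambda$, written $\lambda\preceq F$, by recursion on $\lambda$:
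\[ \lambda\preceq F\ \defeq\ \forall\kappa<\lambda.\ \big(F\ne\emptyset\ \land\ \exists t.\ \kappa\preceq F[t]\big). \]
\end{definition}

\begin{lemma}\label{lem:survival}\
\begin{romanenumerate}
\item If $\kappa\le\lambda$, $F\subseteq F'$ and $\lambda\preceq F$, then $\kappa\preceq F'$.
\item If $\lambda\preceq F[t]$, then $\lambda\preceq F$.
\item If $(\lambda_n)$ is cofinal in $\lambda$, then $\lambda\preceq F$ if and only if $F\ne\emptyset$ and $\forall n.\,\exists t.\,\lambda_n\preceq F[t]$. In particular, $\kappa+\omega\cdot n\preceq F$ implies $\kappa\preceq F[t_1]\cdots[t_n]$ for some $t_1,\dots,t_n$.
\item Let $F_0,F_1,\dots$ be nonempty finite subsets of $T$ such that $\forall n.\,\exists t.\,F_{n+1}\subseteq F_n[t]$. Then $F_0$ survives every $\lambda$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
In (i), lowering the ordinal is immediate from the definition, and enlarging the set is an induction on the ordinal. For (ii), let $\kappa<\lambda$. Then $F[t]$ is nonempty, hence so is $F$, and $\kappa\preceq F[t]$ by (i). Part (iii) follows from (i). For (iv), induction on $\lambda$ and (i) show that all $F_n$ survive $\lambda$.
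\end{proof}

The next lemma constructs the minimum of an ordinal and a set of nodes. Its limit case follows the pattern of the binary minimum in~\cite[Section~5.2]{dJKMNF}.

\begin{lemma}\label{lem:cut}
For all $\lambda$ and $F$, there is a unique non-successor $\lambda|F$ such that, for all $\kappa$,
\[ \kappa\le\lambda|F\ \longleftrightarrow\ \kappa\le\lambda\ \land\ \kappa\preceq F. \]
\end{lemma}
\begin{proof}
Uniqueness holds by antisymmetry. The type of such ordinals is therefore a proposition, which we prove by induction on $\lambda$, for all $F$. If $\lambda=0$ or $F=\emptyset$, we take $0$. Otherwise, let $(\lambda_t)$ be cofinal in $\lambda$, and put $\mu_t\defeq\lambda_t|F[t]$. We have $\mu_t\le\lambda_{t+1}$ and $\mu_t\preceq F[t+1]$, so that $\mu_t\le\mu_{t+1}$. Hence $(\mu_t)$ is cofinal in some $\mu$. For every $\kappa'$,
\[ \kappa'<\mu\ \longleftrightarrow\ \exists t.\,(\kappa'\le\lambda_t\land\kappa'\preceq F[t])\ \longleftrightarrow\ \kappa'<\lambda\ \land\ \exists t.\,\kappa'\preceq F[t], \]
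because both conditions in the middle persist when $t$ increases. Quantifying over $\kappa'<\kappa$ and using \cref{lem:cofinal}(iii) shows that $\mu$ is as required.
\end{proof}

\begin{corollary}\label{cor:witness}
Suppose that $P$ implies that $F$ survives every non-successor, and that $\lambda\preceq F$ implies $P$. Then $P$ is $\alpha$-decidable whenever $\lambda\le\upa\alpha$.
\end{corollary}
\begin{proof}
With $\nu\defeq\upa\alpha$, we have $P\leftrightarrow\nu\preceq F\leftrightarrow\nu\le\nu|F$.
\end{proof}

\section{Races}\label{sec:races}

We now introduce a weak form of disjunction for $\Pi^0_2$ propositions. A \emph{table} is a function $g:\N\times\N\times\N\to\Bool$. We say that \emph{candidate} $i$ \emph{passes test} $n$ if $\exists m.\,g(i,n,m)=1$, and that $i$ is \emph{correct} if it passes all tests. Thus the $\Sigma^0_3$ propositions are those which state that a table has a correct candidate.

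\begin{definition}[Race]
A \emph{shrinking sequence} is a sequence $S_0\supseteq S_1\supseteq\cdots$ of nonempty finite subsets of $\N$. It is a \emph{race} for $g$ if, for all $n$, every member of $S_n$ passes test $n$. We write $\Race(g)$ if there exists a race for $g$, and $\Race_k(g)$ if there exists one with $S_0\subseteq\{0,\dots,k-1\}$.
\end{definition}

A correct candidate $i$ gives the constant race $\{i\}$. Conversely, let us write $i\in S_\infty$ for $\forall n.\,i\in S_n$. In a race, every $i\in S_\infty$ is correct, but we cannot in general find such an $i$. Indeed, $\LLPO$ is equivalent to the statement that $S_\infty$ is inhabited for every shrinking sequence~\cite[Proposition~4.7]{RS}. What we do have is that \emph{a shrinking sequence is not not eventually constant}. This follows by induction on the size of $S_0$: when proving a negation, we may assume that either all $S_n$ are equal to $S_0$ or some $S_n$ is smaller.

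Let $T_g$ be the tree consisting of $\eps$ and all sequences $\langle i,m_0,\dots,m_{n-1}\rangle$, for $n\ge0$, such that $g(i,j,m_j)=1$ for all $j<n$. We call $i$ the candidate of this node.

\begin{lemma}[Key Lemma]\label{lem:key}
Assume $\AC$. Let $F\subseteq T_g\setminus\{\eps\}$ be finite and nonempty, and let $S$ be the set of candidates of its nodes. If $S$ has at most $r$ elements and $\omega^2\cdot r\preceq F$, then there exists a race with $S_0\subseteq S$.
\end{lemma}
\begin{proof}
We do induction on $r$. The case $r=0$ is vacuous. Assume that $S$ has at most $r+1$ elements and that $\omega^2\cdot(r+1)\preceq F$. We claim that, for every $n$,
\begin{alphaenumerate}
\item every member of $S$ passes test $n$, or
\item there exists a race within $S$.
\end{alphaenumerate}
Indeed, $F$ survives $\omega^2\cdot r+\omega\cdot(n+2)$. By \cref{lem:survival}(iii), some $F'=F[t_0]\cdots[t_n]$ survives $\omega^2\cdot r+\omega$. In particular, $F'$ is nonempty and survives $\omega^2\cdot r$. Let $S'\subseteq S$ be its set of candidates. The nodes of $F'$ have length at least $n+2$, so every member of $S'$ passes test $n$. If $S'=S$, we have (a). Otherwise, $S'$ has at most $r$ elements, and the induction hypothesis for $F'$ gives (b).

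Using $\AC$, choose for each $n$ one of the alternatives, together with a race in case (b). Put $S_n\defeq S$ if (a) was chosen at all of $0,\dots,n$. Otherwise, let $S_n$ be the $n$-th set of the race chosen at the least index with alternative (b). Then $(S_n)$ is a race.
\end{proof}

\begin{theorem}\label{thm:race}
Assume $\AC$, and let $g$ be a table.
\begin{romanenumerate}
\item For $k\ge1$, the proposition $\Race_k(g)$ is $\beta$-decidable for every $\beta\ge\omega^2\cdot k$.
\item The proposition $\Race(g)$ is $\beta$-decidable for every $\beta>\omega^3$.
\end{romanenumerate}
\end{theorem}
\begin{proof}
Given a race $(S_n)$, let $F_n$ consist of the nodes $\langle i,m_0,\dots,m_{n-1}\rangle$ where $i\in S_n$ and $m_j$ is least with $g(i,j,m_j)=1$. These numbers exist because $S_n\subseteq S_j$. The sets $F_n$ satisfy the hypothesis of \cref{lem:survival}(iv), so $\{\langle i\rangle\mid i\in S_0\}$ survives every non-successor. By \cref{lem:survival}(i) and (ii), so do its finite supersets, and so does $\{\eps\}$.

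Part (i) now follows from \cref{lem:key} and \cref{cor:witness}, applied to $F=\{\langle0\rangle,\dots,\langle k-1\rangle\}$. For (ii), suppose $\omega^3+\omega\preceq\{\eps\}$. Then $\{\eps\}[t]=\{\langle0\rangle,\dots,\langle t\rangle\}$ survives $\omega^3$ for some $t$. Hence it survives $\omega^2\cdot(t+1)$, and \cref{lem:key} gives a race. Since $\beta>\omega^3$ implies $\upa\beta\ge\omega^3+\omega$, \cref{cor:witness} applies with $F=\{\eps\}$.
\end{proof}

\section{Collapse under Church's Thesis}\label{sec:collapse}

Our next goal is to show that Church's thesis turns every inequality $\lambda\le\mu$ into a race.

\subsection{Simulations}

Fix presentations $(\lambda_\sigma)$ and $(\mu_\sigma)$. For $h:\N^*\to\N$, define $\bar h:\N^*\to\N^*$ by $\bar h(\eps)\defeq\eps$ and $\bar h(\sigma n)\defeq\bar h(\sigma)\,h(\sigma n)$. Thus $\bar h(\sigma)$ lists the values of $h$ on the nonempty prefixes of $\sigma$. We call $h$ a \emph{simulation} if, for all $\sigma$,
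\begin{equation}\label{eq:sim}
\lambda_\sigma\ne0\ \to\ \mu_{\bar h(\sigma)}\ne0 .
\end{equation}

\begin{lemma}\label{lem:simulation}
Assume $\AC$. If $\lambda\le\mu$, then there exists a simulation.
\end{lemma}
\begin{proof}
We do induction on $\lambda$, for all $\mu$ and all presentations. If $\lambda=0$, then every $h$ is a simulation. Otherwise $\mu\ne0$, and for each $n$ there is $m$ with $\lambda_n\le\mu_m$. By the induction hypothesis, there is then a simulation for the presentations $(\lambda_{n\sigma})_\sigma$ and $(\mu_{m\sigma})_\sigma$. Choose such a number $m_n$ and such a simulation $h_n$ for each $n$. Put $h(\eps)\defeq0$, $h(\langle n\rangle)\defeq m_n$, and $h(n\sigma)\defeq h_n(\sigma)$ for $\sigma\ne\eps$. Then $\bar h(n\sigma)=m_n\,\bar h_n(\sigma)$, so $h$ is a simulation.
\end{proof}

\subsection{From Races to Inequalities}

\begin{proposition}\label{prop:table}
Assume $\CT$. For all $\lambda$ and $\mu$, there exists a table $g$ for which the following are equivalent:
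\begin{romanenumerate}
\item $\lambda\le\mu$;
\item $g$ has a correct candidate;
\item $\Race(g)$.
\end{romanenumerate}
\end{proposition}
\begin{proof}
Take presentations of $\lambda$ and $\mu$, and write $h_e$ for the partial function $\sigma\mapsto\varphi_e(\#\sigma)$. Let $g(e,\#\sigma,m)=1$ if and only if $h_e$ halts within $m$ steps on all nonempty prefixes of $\sigma$, and \eqref{eq:sim} holds for $h_e$ at $\sigma$. This condition is decidable.

If $\lambda\le\mu$, then there exists a simulation by \cref{lem:simulation}. By $\CT$ it has an index, which is a correct candidate. So (i) implies (ii), and we have seen that (ii) implies (iii).

Now let $(S_n)$ be a race, and write $S_\sigma$ for $S_{\#\sigma}$. Then $S_{\sigma n}\subseteq S_\sigma$, and for $e\in S_\sigma$, the sequence $\bar h_e(\sigma)$ is defined and satisfies \eqref{eq:sim}. We prove, by induction on $\lambda_\sigma$, that for all $\sigma$ and $\nu$,
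\begin{equation}\label{eq:merge}
\big(\forall e\in S_\sigma.\ \mu_{\bar h_e(\sigma)}\le\nu\big)\ \to\ \lambda_\sigma\le\nu .
\end{equation}
Assume the premise, and let $\kappa<\lambda_\sigma$. Then $\lambda_\sigma\ne0$, and $\kappa\le\lambda_{\sigma n}<\lambda_\sigma$ for some $n$. For each $e\in S_{\sigma n}$, we have $\mu_{\bar h_e(\sigma)}\ne0$ by \eqref{eq:sim}, and therefore
\[ \mu_{\bar h_e(\sigma n)}<\mu_{\bar h_e(\sigma)}\le\nu. \]
As $S_{\sigma n}$ is nonempty, $\nu$ is a limit. As $S_{\sigma n}$ is finite, there is $\nu'<\nu$ with $\mu_{\bar h_e(\sigma n)}\le\nu'$ for all $e\in S_{\sigma n}$. The induction hypothesis gives $\kappa\le\lambda_{\sigma n}\le\nu'<\nu$. By \cref{lem:cofinal}(iii), this proves \eqref{eq:merge}. Its instance with $\sigma=\eps$ and $\nu=\mu$ yields $\lambda\le\mu$.
\end{proof}

\begin{theorem}[Collapse]\label{thm:collapse}
Assume $\CT$. For all $\alpha,\beta:\Brw$ with $\beta>\omega^3$, every $\alpha$-decidable proposition is $\beta$-decidable. In particular, a proposition is ordinal decidable if and only if it is $(\omega^3+1)$-decidable.
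\end{theorem}
\begin{proof}
An $\alpha$-decidable proposition has the form $\upa\alpha\le\mu$ by \cref{lem:basic}(v). It is equivalent to some $\Race(g)$ by \cref{prop:table}, and \cref{thm:race}(ii) applies.
\end{proof}

\section{Separation of the Levels}\label{sec:separation}

Throughout this section, we assume $\ECT$ and $\MP$. Note that $\MP$ makes $\Pi^0_2$ propositions $\neg\neg$-stable. We first find a property shared by all propositions at a given level below $\omega^3$, and then construct races that do not have it.

\subsection{Tolerating a Fault}

\begin{definition}[Tolerance]
A family of propositions $G_i$ has \emph{at most one fault} if $\neg G_i\to G_j$ whenever $i\ne j$. A proposition $P$ is \emph{$r$-tolerant} if, for all $\neg\neg$-stable $G_0,\dots,G_{r-1}$ with at most one fault,
\[ (\forall i<r.\ G_i\to P)\ \to\ P. \]
\end{definition}

\begin{lemma}\label{lem:tolerance}
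For all $k,n:\N$ and all $\mu$:
\begin{romanenumerate}
\item the proposition $\omega^2\cdot k+\omega\cdot n\le\mu$ is $(k+2)$-tolerant;
\item the proposition $\omega^2\cdot(k+1)\le\mu$ is $(k+2)$-tolerant.
\end{romanenumerate}
\end{lemma}
\begin{proof}
For each $k$, part (i) for all $n$ implies part (ii), since $\omega^2\cdot(k+1)$ is the least upper bound of the ordinals $\omega^2\cdot k+\omega\cdot n$. We prove (i) by induction on $k$, for all $n$ and $\mu$. For $k=0$, the proposition is $\neg\neg$-stable by \eqref{eq:finite} and $\MP$, and having at most one fault implies $\neg\neg(G_0\lor G_1)$.

Let $k\ge1$, and let $G_0,\dots,G_{k+1}$ be $\neg\neg$-stable with at most one fault, each implying $\omega^2\cdot k+\omega\cdot n\le\mu$. Take a presentation of $\mu$. By \cref{lem:depth}(i) and $\ECT$, there is $e$ such that, for $i\le k+1$, if $G_i$ holds, then $\varphi_e(i)$ halts with the code of some $\tau:\N^n$ satisfying $\omega^2\cdot k\le\mu_\tau$.

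Consider the semidecidable statement that $\varphi_e$ halts on at least $k+1$ of the inputs $0,\dots,k+1$. It holds if each of the finitely many $G_i$ is true or false, so its double negation holds outright. By $\MP$, we obtain a set $J$ of $k+1$ such inputs. For $i\in J$, let $\tau_i:\N^n$ be the sequence coded by $\varphi_e(i)$ if that has length $n$, and the zero sequence otherwise. By \cref{lem:depth}(ii), there is $\tau:\N^n$ with $\mu_{\tau_i}\le\mu_\tau$ for all $i\in J$.

Now each $G_i$ with $i\in J$ implies $\omega^2\cdot k\le\mu_\tau$. This proposition is $(k+1)$-tolerant by (ii) for $k-1$, and so it holds. \Cref{lem:depth}(i) gives $\omega^2\cdot k+\omega\cdot n\le\mu$.
\end{proof}

\subsection{A Diagonal Family of Tables}

Let $c(e,s)$ be the value $\varphi_e(n)$ for the largest $n\le s$ such that $\varphi_e(n)$ halts within $s$ steps, and let it be $0$ if there is no such $n$. We define a table $g^e$ by the following rules:
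\begin{itemize}
\item candidate $0$ passes test $n$ if and only if $\exists s.\ c(e,s)\ne0$;
\item a candidate $i>0$ passes test $n$ if and only if $\exists s\ge n.\ c(e,s)\ne i$.
\end{itemize}
Let $G^e_i$ state that $i$ is correct for $g^e$. Note that all tests of candidate $0$ are equivalent to the semidecidable proposition $G^e_0$.

\begin{lemma}\label{lem:diagonal}
For each $e$, the family $(G^e_i)_{i:\N}$ has at most one fault. However, $\neg\forall e.\,\Race(g^e)$.
\end{lemma}
\begin{proof}
Assume $\neg G^e_i$, and let $j\ne i$. If $j$ fails test $n$, then $c(e,s)=j$ for all $s\ge n$, which makes $i$ correct. So $j$ cannot fail any test, and is correct by $\MP$.

Suppose that every $g^e$ has a race. For a race $S$, let $f_S$ be the zero function if $0\in S_0$, and the function $n\mapsto\min S_n$ otherwise. For each $e$, there exists an index of $f_S$ for some race $S$ for $g^e$. By $\CT$, such an index is given by a total recursive function of $e$. By the recursion theorem, there are $e$ and a race $S$ for $g^e$ with $\varphi_e=f_S$.

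If $0\in S_0$, then candidate $0$ passes test $0$, although $c(e,s)=0$ for all $s$. So $0\notin S_0$. As we are deriving a contradiction, we may assume that $S$ is eventually constant, with final minimum $i>0$. Then $i\in S_\infty$, so $i$ is correct. But $\varphi_e$ is total and eventually equal to $i$, so $c(e,s)=i$ for all large $s$. This is a contradiction.
\end{proof}

\subsection{Optimality of the Collapse}

We need one more closure property.

\begin{lemma}\label{lem:semior}
Let $\lambda$ be a limit. If $U$ is semidecidable and $P$ is $\lambda$-decidable or $(\lambda+1)$-decidable, then $U\lor P$ is $(\lambda+1)$-decidable.
\end{lemma}
\begin{proof}
There is a weakly increasing sequence $(\mu_n)$ with $P\leftrightarrow\exists n.\,\lambda\le\mu_n$. Indeed, by \cref{lem:basic}(v), $P$ has the form $\lambda\le\mu$ or $\lambda<\mu$. In the first case, take the constant sequence $\mu$. In the second, take a cofinal sequence of $\mu$, or the zero sequence if $\mu=0$.

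Let $s$ be a weakly increasing binary sequence with $U\leftrightarrow\exists n.\,s_n=1$. Put $\nu_n\defeq\mu_n$ if $s_n=0$, and $\nu_n\defeq\mu_n+\lambda$ if $s_n=1$. The sequence $(\nu_n)$ is weakly increasing, hence cofinal in some $\nu$, and $\lambda<\nu\leftrightarrow\exists n.\,\lambda\le\nu_n\leftrightarrow U\lor P$.
\end{proof}

\begin{theorem}[Separation]\label{thm:separation}
Assume $\ECT$ and $\MP$.
\begin{romanenumerate}
\item Let $\alpha$ be $\omega^3$ or of the form $\omega^2\cdot k+\omega\cdot n+m$. Then not every $(\omega^3+1)$-decidable proposition is $\alpha$-decidable. Thus $\omega^3+1$ is the least Cantor normal form whose level contains all ordinal decidable propositions.
\item If $\alpha$ precedes $\beta$ in the list
\[ \omega^2,\quad\omega^2+1,\quad\omega^2\cdot2,\quad\omega^2\cdot2+1,\quad\dots,\quad\omega^3,\quad\omega^3+1, \]
then not every $\beta$-decidable proposition is $\alpha$-decidable.
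\end{romanenumerate}
\end{theorem}
\begin{proof}
In each case, we assume the inclusion and prove $\Race(g^e)$ for arbitrary $e$, contradicting \cref{lem:diagonal}. Recall that the propositions $G^e_i$ are $\neg\neg$-stable and have at most one fault.

For (i), \cref{thm:race}(ii) and the assumption give $\mu$ with $\Race(g^e)\leftrightarrow\upa\alpha\le\mu$. Each $G^e_i$ implies this inequality. If $\alpha$ is $\omega^2\cdot k+\omega\cdot n+m$, the inequality holds by \cref{lem:tolerance}(i). If $\alpha$ is $\omega^3$, then \cref{lem:tolerance}(ii) gives $\omega^2\cdot(k+1)\le\mu$ for all $k$, so it holds again.

For (ii), the case $\alpha=\omega^3$ is covered by (i). In the other cases, it suffices to find $r$ such that $\Race_r(g^e)$ is $r$-tolerant, because each of $G^e_0,\dots,G^e_{r-1}$ implies $\Race_r(g^e)$. Let $g'(i,n,m)\defeq g^e(i+1,n,m)$. By checking whether $0\in S_0$, we see that
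\begin{equation}\label{eq:shift}
\Race_{r+1}(g^e)\ \longleftrightarrow\ G^e_0\lor\Race_r(g').
\end{equation}

Suppose $\alpha=\omega^2\cdot k$ with $k\ge1$. Then $\Race_{k+1}(g^e)$ is $\beta$-decidable. For $\beta=\alpha+1$, this follows from \eqref{eq:shift}, \cref{thm:race}(i) and \cref{lem:semior}. For later $\beta$, it follows from \cref{thm:race}(i) alone. By assumption it is then $\alpha$-decidable, and so it is $(k+1)$-tolerant by \cref{lem:tolerance}(ii).

Suppose $\alpha=\omega^2\cdot k+1$ with $k\ge1$. Then $\beta\ge\omega^2\cdot(k+1)$, so $\Race_{k+1}(g')$ is $\beta$-decidable and hence $\alpha$-decidable. By \eqref{eq:shift} and \cref{lem:semior}, $\Race_{k+2}(g^e)$ is $\alpha$-decidable too. It is $(k+2)$-tolerant by \cref{lem:tolerance}(i) with $n=1$.
\end{proof}

\section{A Characterization of Ordinal Decidability}\label{sec:characterization}

\subsection{Lifschitz-Stability}

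\begin{definition}[Lifschitz-stability]
A proposition $P$ is \emph{Lifschitz-stable} if, for every shrinking sequence $S$,
\[ \big((\exists i.\ i\in S_\infty)\to P\big)\ \to\ P. \]
\end{definition}

In other words, an instance of $\LLPO$ can always be removed from a proof of $P$. Such propositions are the closed truth values of the least topology that makes the propositions $\exists i.\,i\in S_\infty$ dense. In the effective topos, this is the topology of Lifschitz realizability~\cite{vanOosten,RS}. We only use the definition above.

Let $\IP$ be the principle of independence of $\Pi^0_1$ premises: if $A$ is $\Pi^0_1$ and $A\to\exists m.\,R(m)$, then $\exists m.\,(A\to R(m))$. This principle is classically true, and it also holds in the recursive setting.

\begin{lemma}\label{lem:ip}
$\ECT$ and $\MP$ imply $\IP$.
\end{lemma}
\begin{proof}
By $\ECT$, there is $e$ such that, if $A$ holds, then $\varphi_e(0)$ halts and satisfies $R$. The statement that $\varphi_e(0)$ halts or $A$ has a counterexample is semidecidable and cannot be false, so it holds by $\MP$. Take $m=\varphi_e(0)$ in the first case and $m=0$ in the second.
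\end{proof}

\begin{proposition}\label{prop:stable}
Assuming $\IP$, every ordinal decidable proposition is Lifschitz-stable.
\end{proposition}
\begin{proof}
Fix a shrinking sequence $S$. We show by induction on $\lambda$ that, for all $\mu$, if $\exists i.\,i\in S_\infty$ implies $\lambda\le\mu$, then $\lambda\le\mu$. Let $\kappa<\lambda$. Since $\neg\neg\exists i.\,i\in S_\infty$, we have $\neg\neg(\kappa<\mu)$. Hence $\mu\ne0$, and $\mu$ has a cofinal sequence $(\mu_m)$. For each $i\in S_0$, the $\Pi^0_1$ proposition $i\in S_\infty$ implies $\exists m.\,\kappa\le\mu_m$. By $\IP$, there is $m_i$ such that $i\in S_\infty$ implies $\kappa\le\mu_{m_i}$. Let $m$ be the maximum of these finitely many numbers. Then $\exists i.\,i\in S_\infty$ implies $\kappa\le\mu_m$, and the induction hypothesis gives $\kappa\le\mu_m<\mu$.
\end{proof}

\begin{theorem}[Characterization]\label{thm:characterization}
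Assume $\ECT$ and $\MP$. For a proposition $P$, the following are equivalent:
\begin{romanenumerate}
\item $P$ is ordinal decidable;
\item $P$ is $(\omega^3+1)$-decidable;
\item $P$ is $\Sigma^0_3$ and Lifschitz-stable.
\end{romanenumerate}
\end{theorem}
\begin{proof}
Trivially, (ii) implies (i). If (i) holds, then $P$ is $\Sigma^0_3$ by \cref{prop:table}, and Lifschitz-stable by \cref{lem:ip} and \cref{prop:stable}. Assume (iii), and let $P$ state that the table $g$ has a correct candidate. Then $P$ implies $\Race(g)$. Conversely, if $S$ is a race for $g$, then $\exists i.\,i\in S_\infty$ implies $P$, so $P$ holds by stability. Thus $P\leftrightarrow\Race(g)$, and \cref{thm:race}(ii) gives (ii).
\end{proof}

\subsection{Non-Closure under Disjunction and Negation}

\begin{corollary}\label{cor:nonclosure}
Assume $\ECT$ and $\MP$.
\begin{romanenumerate}
\item A proposition is $\neg\neg$-stable and ordinal decidable if and only if it is $\Pi^0_2$, if and only if it is $\omega^2$-decidable.
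\item Not every disjunction of two $\Pi^0_1$ propositions is ordinal decidable. In particular, not every $\Sigma^0_2$ proposition is.
\item Not every negation of a $\Pi^0_2$ proposition is ordinal decidable.
\end{romanenumerate}
\end{corollary}
\begin{proof}
(i) A $\Pi^0_2$ proposition is $\neg\neg$-stable. It has the form $\Race_1(g)$, so it is $\omega^2$-decidable. An $\omega^2$-decidable proposition is $\Pi^0_2$ by \eqref{eq:finite}. Finally, let $P$ be $\neg\neg$-stable and ordinal decidable. By \cref{prop:table}, $P$ states that some table $g$ has a correct candidate. By $\ECT$, there is $e$ such that, if $P$ holds, then $\varphi_e(0)$ halts and is correct. Hence $P$ is equivalent to the $\Pi^0_2$ proposition that, for all $n$, the computation $\varphi_e(0)$ halts and its value passes test $n$.

(ii) Let $S^e_n$ be $\{1\}$ if $\varphi_e(0)$ halts within $n$ steps with value $0$, let it be $\{0\}$ if $\varphi_e(0)$ halts within $n$ steps with another value, and let it be $\{0,1\}$ otherwise. If the disjunction $0\in S^e_\infty\lor1\in S^e_\infty$ is ordinal decidable, then it is Lifschitz-stable, and hence true. If this is so for all $e$, then $\CT$ gives a total recursive $d$ with $d(e)\in S^e_\infty$. By the recursion theorem, there is $e$ with $\varphi_e(0)=d(e)$. Then $d(e)\notin S^e_\infty$, a contradiction.

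(iii) Otherwise, by (i), the negation of ``$\varphi_e$ is total'' is $\Pi^0_2$ for every $e$. Since all functions $\N\to\N$ are recursive, every $\Pi^0_2$ proposition is equivalent to the totality of some program. So $\CT$ gives a total recursive $d$ such that $\varphi_{d(e)}$ is total if and only if $\varphi_e$ is not. This contradicts the recursion theorem.
\end{proof}

Thus the closure under disjunction in~\cite[Theorem~28]{dJKMNF} fails at $\omega^2$, and the monotonicity hypothesis on quantifier alternations in~\cite[Theorem~40]{dJKMNF} cannot be dropped. By (iii), there is also no general bound for implications. In all three cases, passing to a larger ordinal does not help, even if that ordinal may depend on the proposition.

\section{Ordinal Decidability and \texorpdfstring{$\LLPO$}{LLPO}}\label{sec:llpo}

The \emph{(positive) Borel propositions} form the least class that contains the decidable propositions and is closed under countable meets and joins. Every proposition $\lambda\le\mu$ is Borel, by induction on $\lambda$: it is decidable if $\lambda$ or $\mu$ is $0$, and is otherwise equivalent to $\forall n.\,\exists m.\,\lambda_n\le\mu_m$ for cofinal sequences. \Cref{prop:stable} suggests that the failure of the converse is due to the failure of $\LLPO$. We now show that there is no other obstruction.

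In the next two subsections, we assume $\LLPO$ and $\AC$, and we no longer assume Church's thesis. Both principles hold, for example, in synthetic Stone duality~\cite{CCGM}, where excluded middle is refuted.

\subsection{Splitting Finite Sets of Nodes}

We say that $\nu$ \emph{splits} $(\lambda,\mu)$ if, for all finite subsets $F,F'$ of any tree,
\[ \nu\preceq F\cup F'\ \to\ (\lambda\preceq F)\lor(\mu\preceq F'). \]
If $\lambda$ or $\mu$ is $0$, this holds for every $\nu$.

\begin{lemma}\label{lem:split}
Let $(\lambda_n)$ and $(\mu_n)$ be cofinal in $\lambda$ and $\mu$, and let $\nu\ge\lambda,\mu$. Suppose that, for every $n$, each of the pairs $(\lambda_n,\mu)$ and $(\lambda,\mu_n)$ is split by some non-successor strictly below $\nu$. Then $\nu$ splits $(\lambda,\mu)$.
\end{lemma}
\begin{proof}
Assume $\nu\preceq F\cup F'$. If $F$ or $F'$ is empty, the claim follows from $\nu\ge\lambda,\mu$. Otherwise, put
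\[ P_n\defeq\exists t.\,\lambda_n\preceq F[t],\qquad Q_n\defeq\exists t.\,\mu_n\preceq F'[t]. \]
By \cref{lem:survival}(iii), $P\defeq\forall n.\,P_n$ is equivalent to $\lambda\preceq F$, and $Q\defeq\forall n.\,Q_n$ to $\mu\preceq F'$.

Fix $n$, and let $\nu'<\nu$ split $(\lambda_n,\mu)$. We have $\nu'\preceq F[t]\cup F'[t]$ for some $t$, and thus $\lambda_n\preceq F[t]$ or $\mu\preceq F'[t]$. By \cref{lem:survival}(ii), this gives $P_n\lor Q$. Symmetrically, we get $P\lor Q_n$. Together, these imply
\[ (P_n\land Q_n)\ \lor\ P\ \lor\ Q. \]
Choose one of these three alternatives for each $n$. Put $S_n\defeq\{0,1\}$ if the first was chosen at all of $0,\dots,n$. Otherwise, let $S_n$ be $\{0\}$ or $\{1\}$ according to whether the earliest other choice was $P$ or $Q$. By $\LLPO$, we have $0\in S_\infty$ or $1\in S_\infty$. If $0\in S_\infty$, then each $S_n$ is $\{0,1\}$ or $\{0\}$, and both cases give $P_n$. Hence $P$ holds. Likewise, $1\in S_\infty$ gives $Q$.
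\end{proof}

We say that $\nu$ \emph{dominates} $\lambda$ if, for all $r\ge1$ and in any tree, $\nu\preceq F_1\cup\dots\cup F_r$ implies that $\lambda\preceq F_i$ for some $i$.

\begin{lemma}\label{lem:dominate}
Every $\lambda$ is dominated by some $\nu$. For $k\ge1$, the ordinal $\omega^{k+2}$ dominates $\omega^{k+1}+\omega^2$.
\end{lemma}
\begin{proof}
Every pair $(\lambda,\mu)$ is split by some ordinal, by nested induction on $\lambda$ and $\mu$. Indeed, if both are limits, use \cref{lem:presentation} to choose ordinals that split the pairs $(\lambda_n,\mu)$ and $(\lambda,\mu_n)$. Take a strict upper bound of these ordinals and of $\lambda$ and $\mu$, and apply \cref{lem:split}. By induction on $r$, there is then for each $r$ an ordinal with the property required for unions of $r$ sets. Choose one for each $r$. Any upper bound of these dominates $\lambda$.

The explicit bound comes from the natural sum. For a polynomial $p=a_dX^d+\dots+a_0$ over $\N$, put $o(p)\defeq\omega^{d+1}\cdot a_d+\dots+\omega\cdot a_0$. Order polynomials lexicographically, starting with the highest degree. Then $o$ and addition of polynomials are strictly monotone. If $p\ne0$, write $p=p'+X^j$, where $j$ is the lowest degree that occurs in $p$. Put $p_n\defeq p'+nX^{j-1}$ if $j>0$, and $p_n\defeq p'$ if $j=0$. Then $p_n<p$, and $(o(p_n))$ is cofinal in $o(p)$. By \cref{lem:split} and induction on $o(p+q)$, the ordinal $o(p+q)$ splits $(o(p),o(q))$. Hence $o(rp)\preceq F_1\cup\dots\cup F_r$ implies $o(p)\preceq F_i$ for some $i$. For $p=X^k+X$, we have $o(p)=\omega^{k+1}+\omega^2$ and $o(rp)<o(X^{k+1})=\omega^{k+2}$.
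\end{proof}

\subsection{Countable Meets and Joins}

We say that $P$ is \emph{settled by} $\lambda$ if there exists a tree $T$ such that $P$ implies that $T$ has an infinite path, and $\lambda\preceq\{\eps\}$ implies $P$. Then $P$ is also settled by every larger non-successor. By \cref{lem:survival}(iv) and \cref{cor:witness}, it is $\alpha$-decidable whenever $\lambda\le\upa\alpha$.

\begin{lemma}\label{lem:settled}\
\begin{romanenumerate}
\item Every $\Pi^0_2$ proposition is settled by $\omega^2$.
\item If each $P_j$ is settled by $\lambda$, and $\nu$ dominates $\lambda$, then $\exists j.\,P_j$ is settled by $\nu+\omega$.
\item If each $P_j$ is settled by $\lambda$, then $\forall j.\,P_j$ is settled by $\lambda+\omega^2$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
(i) For $\forall n.\,\exists m.\,R(n,m)$ with $R$ decidable, take the tree of all $\langle m_0,\dots,m_{n-1}\rangle$ with $R(j,m_j)$ for $j<n$. If the proposition holds, the least witnesses form a path. If $\omega^2\preceq\{\eps\}$, then the tree has nodes of every length by \cref{lem:survival}(iii), so the proposition holds.

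For the other two parts, choose a suitable tree $T_j$ for each $P_j$.

(ii) Let $T$ consist of $\eps$ and all $j\sigma$ with $\sigma\in T_j$. If some $P_j$ holds, then $T$ has a path. If $\nu+\omega\preceq\{\eps\}$, then $\nu\preceq\{\langle0\rangle,\dots,\langle t\rangle\}$ for some $t$, and so $\lambda\preceq\{\langle j\rangle\}$ for some $j$. The subtree at $\langle j\rangle$ is a copy of $T_j$, so $P_j$ holds.

(iii) We interleave the trees. For $\tau=\langle\tau_0,\dots,\tau_{d-1}\rangle$, read $\tau_l$ as a tuple $(\tau_{l,0},\dots,\tau_{l,l})$ by means of a bijection $\N\cong\N^{l+1}$. Put $\pi_j\tau\defeq\langle\tau_{j,j},\tau_{j+1,j},\dots,\tau_{d-1,j}\rangle$, which is $\eps$ if $d\le j$. Let $T$ consist of those $\tau$ with $\pi_j\tau\in T_j$ for all $j<d$. If all $P_j$ hold, we can choose a path in each $T_j$ and obtain a path in $T$.

If all nodes of $F\subseteq T$ have length at least $j$, then for each $t$ there is $t'$ with $\pi_j(F[t])\subseteq(\pi_jF)[t']$. By induction on $\kappa$, it follows for such $F$ that $\kappa\preceq F$ in $T$ implies $\kappa\preceq\pi_jF$ in $T_j$. Now assume $\lambda+\omega^2\preceq\{\eps\}$ in $T$, and fix $j$. By \cref{lem:survival}(iii), some finite set $F$ of nodes of length exactly $j$ survives $\lambda$. Since $\pi_jF\subseteq\{\eps\}$, we get $\lambda\preceq\{\eps\}$ in $T_j$, and so $P_j$ holds.
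\end{proof}

\subsection{Arbitrary Quantifier Alternations}

\begin{theorem}\label{thm:borel}
Assume $\AC$ and $\LLPO$.
\begin{romanenumerate}
\item A proposition is ordinal decidable if and only if it is Borel. In that case, it is $\alpha$-decidable for all sufficiently large $\alpha$.
\item For $k\ge1$, every $\Sigma^0_{2k+1}$ proposition is $\alpha$-decidable for all $\alpha>\omega^{k+2}$. In particular, every prenex arithmetical proposition is $\omega^\omega$-decidable.
\end{romanenumerate}
\end{theorem}
\begin{proof}
For (i), it suffices to show that every Borel proposition is settled by some ordinal. Decidable propositions are covered by \cref{lem:settled}(i). If each $P_j$ is settled by some ordinal, we can choose such ordinals by \cref{lem:presentation} and take an upper bound. Then \cref{lem:dominate,lem:settled} show that the join and the meet are settled.

For (ii), we show by induction on $k\ge1$ that $\Pi^0_{2k}$ propositions are settled by $\omega^{k+1}+\omega^2$, and $\Sigma^0_{2k+1}$ propositions by $\omega^{k+2}+\omega$. The first claim holds for $k=1$ by \cref{lem:settled}(i). It implies the second by \cref{lem:dominate} and \cref{lem:settled}(ii). The second implies the first for $k+1$ by \cref{lem:settled}(iii), as $\omega+\omega^2=\omega^2$.
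\end{proof}

\begin{corollary}
Assume $\AC$ and $\IP$. The following are equivalent:
\begin{romanenumerate}
\item $\LLPO$;
\item every Borel proposition is ordinal decidable;
\item the ordinal decidable propositions are closed under binary disjunction.
\end{romanenumerate}
\end{corollary}
\begin{proof}
\Cref{thm:borel} shows that (i) implies (ii), and (ii) implies (iii) because ordinal decidable propositions are Borel. Assume (iii), and let $S$ be a shrinking sequence. The proposition $\exists i.\,i\in S_\infty$ is a finite disjunction of $\Pi^0_1$ propositions, each of which is $\omega^2$-decidable by \cref{thm:race}(i). So it is ordinal decidable. By \cref{prop:stable} it is Lifschitz-stable, and therefore true.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

In the effective topos, ordinal decidability has an exact extent and an exact height: it covers the Lifschitz-stable $\Sigma^0_3$ propositions, and it does so at $\omega^3+1$. The ordinals $\omega^2\cdot k$ measure how many competing programs can be kept running without knowing which of them is correct.

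This also settles, for this model, the comparison with infinite time Turing machines suggested in~\cite{dJKMNF}. If every value of a predicate on $\N$ is ordinal decidable, then \cref{prop:table} and $\CT$ provide a uniformly recursive family of tables for it. The set of numbers at which the predicate is realized is therefore $\Sigma^0_3$ in the classical sense. An infinite time Turing machine, by contrast, can decide any given arithmetical set in fewer than $\omega^2$ steps~\cite{HL}. So the two notions of transfinite time differ.

Some questions remain. Our optimality result concerns Cantor normal forms, and we do not know whether some other Brouwer tree $\alpha\le\omega^3$ could have a level that contains all the others. We have not shown that the bounds $\omega^{k+2}+1$ of \cref{thm:borel} are optimal under $\LLPO$. Finally, \cref{prop:stable} uses little more than the fact that finitely many ordinals below a limit have a bound below that limit. A notion of ordinal that is meant to capture all quantifier alternations without $\LLPO$ should therefore be sought among those that give up this property.

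\end{document}
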